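\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\title{A note on maximal lattices and commensurability classes in $\Isom(\mathbb H^n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a closed hyperbolic $n$-manifold containing a given standard arithmetic hypersurface can be turned, at a fixed cost in volume and almost injectively, into one whose fundamental group is a nonarithmetic maximal lattice. This gives families of noncommensurable manifolds of equal volume with the optimal growth exponent among manifolds containing that hypersurface. For $n\ge4$ we also prove that there are at most $v^{bv}$ lattices of covolume at most $v$, torsion allowed, which determines the growth type of maximal lattices.
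\end{abstract}

\maketitle

\section{Introduction}

The gluing construction of Gromov and Piatetski-Shapiro \cite{GPS} yields a great many nonarithmetic hyperbolic manifolds. Raimbault \cite{Rai} used it to find, for $n\ge3$, families of $2^m$ pairwise noncommensurable closed hyperbolic $n$-manifolds sharing a volume $O(m)$. Gelander and Levit \cite{GL} replaced his circular gluings by gluings along Schreier graphs and obtained $v^{av}$ such manifolds of volume at most $v$, for some small $a>0$ (for $n=3$ see also \cite{Mil}). In both papers a fixed proportion of the volume is spent on the pieces which tell the commensurability classes apart. We show that a bounded amount is enough, for arbitrary manifolds, provided only that they contain a given hypersurface.

Put $G=\Isom(\mathbb H^n)$. Let $k\ne\mathbb Q$ be a totally real number field and $q$ a quadratic form in $n$ variables over $k$, of signature $(n-1,1)$ at one real place and positive definite at the others. We call $\Sigma=\Pi\backslash\mathbb H^{n-1}$ \emph{standard} if $\Pi$ is a torsion-free arithmetic subgroup of $\mathrm O^+(q,k)$; such a $\Sigma$ is closed. A manifold \emph{contains} $\Sigma$ if it has an embedded, two-sided, totally geodesic hypersurface isometric to $\Sigma$.

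\begin{theo}\label{main}
Let $n\ge3$ and let $\Sigma$ be a standard $(n-1)$-manifold. There are $K,C>0$, depending only on $\Sigma$, with the following property. From any $A$ pairwise nonisometric closed hyperbolic $n$-manifolds of volume $v$ containing $\Sigma$ one obtains at least $A/(Cv)$ pairwise noncommensurable ones, all of volume exactly $v+K$ and containing $\Sigma$. Their fundamental groups are nonarithmetic maximal lattices in $G$.
\end{theo}

Noncommensurable manifolds are nonisometric, so nothing can be improved here beyond the shift $K$ and the factor $Cv$. Neither affects the growth exponent:

\begin{cor}\label{exponent}
Let $n\ge4$. Let $\rho_\Sigma(v)$ and $L_{com,\Sigma}(v)$ be the numbers of isometry classes and of commensurability classes of closed hyperbolic $n$-manifolds of volume at most $v$ containing $\Sigma$. Then
\[
\frac{\rho_\Sigma(v)}{Cv}\le L_{com,\Sigma}(v+K)\le\rho_\Sigma(v+K).
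\]
In particular $\log L_{com,\Sigma}(v)/(v\log v)$ and $\log\rho_\Sigma(v)/(v\log v)$ have the same lower limit and the same upper limit as $v\to\infty$.
\end{cor}

The compact examples of \cite{Rai} and \cite{GL} contain a fixed standard hypersurface, so they belong to the class in which this exponent is optimal. Concrete families come from free quotients, which Burger, Gelander, Lubotzky and Mozes \cite{BGLM} used to count isometry classes.

\begin{cor}\label{free}
Let $n\ge3$ and let $N$ be a closed hyperbolic $n$-manifold containing $\Sigma$. Suppose that $\pi_1(N)$ has a free quotient of rank $r\ge2$ in which $\pi_1(\Sigma)$ dies. Then for every $m\ge1$ there are at least $(m!)^{r-1}/(Cm\vol N)$ pairwise noncommensurable closed hyperbolic $n$-manifolds of volume exactly $m\vol N+K$, whose fundamental groups are maximal lattices.
\end{cor}

Such $N$ exist for all $n$ and $r$ (see \cite{Lub} and \cite[\S4.1]{GL}). For comparison, a manifold of \cite{GL} built on a graph with $m$ vertices uses $m$ vertex pieces, all but one equal to a fixed $V$, and $4m$ edge pieces; there are about $m\cdot m!$ graphs. Corollary \ref{free}, applied to $V$ with its four boundary components glued in pairs, gives $m!$ classes up to a factor $O(m)$ in volume $m\vol V+K$. Thus the edge pieces disappear from the exponent. Moreover our manifolds cover no other orbifold.

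Maximal lattices may have torsion, so the upper bound of \cite{BGLM} for manifolds does not count them. Our second result does.

\begin{theo}\label{upper}
Let $n\ge4$. Let $L(v)$ and $L_{max}(v)$ be the numbers of conjugacy classes of all lattices and of maximal lattices in $G$ of covolume at most $v$, uniform or not, with or without torsion. There are $a,b>0$ such that for large $v$
\[
v^{av}\le L_{max}(v)\le L(v)\le v^{bv}.
\]
\end{theo}

The lower bound follows from \cite{GL}, or from Corollary \ref{free}. The upper bound makes Wang's finiteness theorem \cite{Wang} quantitative. It is proved in \cite{BGLM} for torsion-free lattices and in \cite{BGLS} for arithmetic ones. It is stated for all lattices in \cite[Theorem 3.2]{Gel}, with the argument given in the torsion-free case and a pointer elsewhere for the rest; I have not found a proof of the general case in the literature. The known linear bounds for orbifolds, on the number of generators \cite{BGLS} and on Betti numbers \cite{Samet,KS}, do not bound the number of groups. As a by-product we find that finite subgroups of a lattice of covolume $v$ have order $O(v^{n-2})$.

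One would like to drop the hypersurface from Corollary \ref{exponent} and to know that the limits exist. I can prove neither: a large family of covers of one manifold need not contain any small hypersurface along which to cut.

\section{Inserting blocks}

\subsection{General construction}

Fix $n\ge3$ and a standard $\Sigma$. Write $X=\mathbb H^n$ and choose a base point $o\in X$. A \emph{block} is a compact connected hyperbolic $n$-manifold $B$ whose boundary is totally geodesic and has two components $\partial^\pm B$, each with a given isometry to $\Sigma$. A \emph{chain} $BB'B''\cdots$ is the block obtained by gluing the component $\partial^+$ of each term to the component $\partial^-$ of the next. We realise the universal cover of $B$ as a convex set $\widetilde B\subset X$ with $o$ in its interior, and its fundamental group as $\pi_B\subset G$. The set $\widetilde B$ is bounded by a locally finite family of disjoint hyperplanes, its \emph{faces}.

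A \emph{pair} $(M,\iota)$ is a closed connected hyperbolic $n$-manifold $M$ with a cooriented, totally geodesic, isometric embedding $\iota$ of $\Sigma$. Cutting $M$ along $\iota$ and inserting a block $P$ gives a closed connected manifold $M[P]$ of volume $\vol M+\vol P$, which contains $\Sigma$. The pair can be recovered from the embedding $P\to M[P]$.

\subsection{Two hybrid markers}

Proposition \ref{blocks} below provides blocks $B_0,\dots,B_4$ with the following properties.
\begin{enumerate}
\item[(A)] $B_i$ is cut from a closed manifold whose group is an arithmetic subgroup of $\mathrm O^+(q_i,k)$, and the forms $q_0,\dots,q_4$ are pairwise nonsimilar over $k$.
\item[(B)] An isometry of $X$ preserving both $\widetilde B_i$ and the set of its faces above $\partial^+B_i$ belongs to $\pi_{B_i}$.
\end{enumerate}
Consider the chains
\[
P_0=B_0B_1B_3B_4B_2B_0,\qquad P_1=B_0B_1B_4B_3B_2B_0,
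\]
and let $K$ be their common volume. Since $M$ is arbitrary, it may already contain many copies of both. Nevertheless one of the two always does the job.

\begin{prop}\label{marker}
\begin{enumerate}
\item[(i)] For every pair $(M,\iota)$, at least one of $M[P_0]$, $M[P_1]$ has fundamental group equal to its commensurator in $G$.
\item[(ii)] A closed manifold $N$ is isometric to $M[P_0]$ or $M[P_1]$ for at most $C'\vol N$ isomorphism classes of pairs, where $C'$ depends only on $\Sigma$.
\end{enumerate}
\end{prop}

Part (i) is a geometric analogue of a known consequence of the Fine--Wilf theorem \cite{FW}: two words differing in a single letter cannot both be proper powers. The proof is in Section \ref{maximality}. We first draw the consequences.

\subsection{Families of equal volume}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{exponent}]
A lattice equal to its commensurator is maximal. It is nonarithmetic, because arithmetic lattices have nondiscrete commensurators. Two manifolds with such groups are commensurable only if they are isometric.

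Choose for each pair a manifold $M[P_\eps]$ as in Proposition \ref{marker}(i). By (ii), any $A$ nonisomorphic pairs of volume at most $v$ give at least $A/(C'(v+K))$ commensurability classes. This is at least $A/(Cv)$ for a suitable $C$, since volumes of hyperbolic $n$-manifolds are bounded below. Both statements follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{free}]
The free group of rank $r$ has at least $(m!)^{r-1}$ subgroups of index $m$. To see this, let the first generator act on $\{1,\dots,m\}$ by the standard $m$-cycle and the others arbitrarily, and take the stabiliser of $1$. Put the base point of $N$ on $\Sigma$. Each subgroup defines a pointed $m$-fold cover of $N$ to which $\Sigma$ lifts through the base point, hence a pair. A local isometry onto $N$ is determined by its differential at one point, so the pair determines the pointed cover. These pairs are therefore nonisomorphic, and the previous proof applies.
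\end{proof}

\section{Maximality}\label{maximality}

\subsection{Lemmas on tiles}

Let $\Gamma\subset G$ be a torsion-free uniform lattice. We identify $\Gamma\backslash G$ with the bundle of orthonormal frames of $\Gamma\backslash X$, the frame $\Gamma h$ lying over $\Gamma ho$.

An \emph{occurrence} of a block $Q$ is an $h\in G$ such that $h\pi_Qh^{-1}\cap\Gamma$ has finite index in $h\pi_Qh^{-1}$. Equivalently, $h:\widetilde Q\to X$ descends to a locally isometric map from a finite cover of $Q$ to $\Gamma\backslash X$. The set of occurrences is invariant under left multiplication by the commensurator of $\Gamma$, and we use the same word for the frames $\Gamma h$. A \emph{tile of type $i$} is a set $h\widetilde B_i$, where $h$ is an occurrence of $B_i$. If $h$ is an occurrence of a chain of the $B_i$, then $h\widetilde Q$ is a union of tiles. Two tiles \emph{overlap} if their interiors meet.

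The first lemma goes back to \cite{GPS}; versions of it are used in \cite{Rai} and \cite{GL}.

\begin{lem}\label{overlap}
Overlapping tiles have the same type.
\end{lem}

\begin{proof}
Let $T=h\widetilde B_i$ and $T'=h'\widetilde B_j$ overlap. Put $\Theta=\Gamma\cap h\pi_{B_i}h^{-1}$, $\Theta'=\Gamma\cap h'\pi_{B_j}h'^{-1}$ and $\Delta=\Theta\cap\Theta'$. Write $T=\Theta F$ and $T'=\Theta'F'$ with $F,F'$ compact. If $\theta F$ meets $\theta'F'$, then $\theta^{-1}\theta'$ lies in a finite subset of $\Gamma$, and it determines the coset $\Delta\theta$. So $\Delta$ acts cocompactly on $T\cap T'$.

Each point of $T\cap T'$ lies on at most two faces. As $n\ge3$, it is interior to a segment contained in $T\cap T'$. In the Klein model the closure of $T\cap T'$ thus has only ideal extreme points, and these are limit points of $\Delta$. Since $T\cap T'$ has nonempty interior, the null vectors representing the limit set span $\mathbb R^{n+1}$. In particular $\Delta$ is nonelementary and acts minimally on its limit set.

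Let $V\subset\mathbb C^{n+1}$ be a $\Delta$-invariant subspace, and let $e^\pm$ be the attracting and repelling vectors of a loxodromic element of $\Delta$. Either $e^-\in V^\perp$, or iteration gives $e^+\in V$. By minimality $V^\perp$ or $V$ is the whole space. Burnside's theorem now shows that $\Delta$ spans $M_{n+1}(\mathbb R)$.

By (A), $\Delta$ lies in a $k$-form of $M_{n+1}(\mathbb R)$ on which the Lorentz adjoint is the adjoint involution of $q_i$, and in another on which it is that of $q_j$. Both equal the $k$-span of $\Delta$. A quadratic form is determined up to similarity by its adjoint involution, so $i=j$.
\end{proof}

We use the four \emph{test chains}
\[
B_0B_1B_3,\qquad B_0B_1B_4,\qquad B_3B_2B_0,\qquad B_4B_2B_0 .
\]
Each is a subchain of exactly one of $P_0,P_1$. If $Q$ is a test chain with central block $B_i$, we arrange that $\widetilde B_i\subset\widetilde Q$ and $\pi_{B_i}\subset\pi_Q$.

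\begin{lem}\label{central}
Let $h,h'$ be occurrences of test chains with the same central block $B_i$. If $h\widetilde B_i$ and $h'\widetilde B_i$ overlap, then $h'\in h\pi_{B_i}$.
\end{lem}

\begin{proof}
Across each face of $h\widetilde B_i$ there is a tile of another type. By Lemma \ref{overlap} the interior of $h'\widetilde B_i$ meets none of these faces, so $h'\widetilde B_i\subset h\widetilde B_i$. By symmetry the two tiles coincide. For both $h$ and $h'$, the faces adjacent to a tile of type $0$ are exactly those above $\partial^-B_1$ if $i=1$, and those above $\partial^+B_2$ if $i=2$. Hence (B) applies to $h^{-1}h'$.
\end{proof}

Let $S(\Gamma)\subset\Gamma\backslash G$ be the set of frames which are occurrences of $B_0B_1B_3$ or of $B_0B_1B_4$.

\begin{lem}\label{finite}
We have $|S(\Gamma)|\le C''\vol(\Gamma\backslash X)$, with $C''$ independent of $\Gamma$. If $S(\Gamma)$ is nonempty, the commensurator of $\Gamma$ is discrete.
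\end{lem}

\begin{proof}
Choose a neighbourhood $V$ of $1$ in $G$ such that $VV^{-1}$ meets $\pi_{B_1}$ trivially and moves $o$ within the interior of $\widetilde B_1$. Let $\widetilde S\subset G$ be the preimage of $S(\Gamma)$. By Lemma \ref{central} the sets $hV$, $h\in\widetilde S$, are disjoint. Comparing Haar measures gives the bound. The commensurator preserves the discrete set $\widetilde S$ under left multiplication, which gives the second claim.
\end{proof}

Now fix a pair $(M,\iota)$ and write $M_\eps=M[P_\eps]=\Gamma_\eps\backslash X$ for $\eps=0,1$. Let $U_\eps\subset M_\eps$ be the union of the two middle blocks of $P_\eps$. The complement $W$ of the interior of $U_\eps$ does not depend on $\eps$, so a frame over $W$ is a frame of both manifolds. For $i=1,2$ let $s_i$ be the image of the frame $1\in G$ under $\widetilde B_i\to B_i\subset W$.

\begin{lem}\label{locate}
Let $Q$ be a test chain with central block $B_i$, and let $h$ be an occurrence of $Q$ for $\Gamma_\eps$. If the image of $h\widetilde Q$ in $M_\eps$ meets the interior of $U_\eps$, then $Q$ is a subchain of $P_\eps$ and $\Gamma_\eps h=s_i$.
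\end{lem}

\begin{proof}
The lifts to $X$ of the blocks of $P_\eps$ are tiles; call them \emph{actual} tiles. Some tile $T$ of $h\widetilde Q$ overlaps an actual tile $T'$ above $U_\eps$. Both have the same type $j\in\{3,4\}$. The actual neighbours of $T'$ have other types, so $T\subset T'$.

The tile $T$ shares a face with $h\gamma\widetilde B_i$ for some $\gamma\in\pi_Q$. As $h\gamma\widetilde B_i$ does not overlap $T'$, this is also a face of $T'$. So $h\gamma\widetilde B_i$ overlaps the actual tile across that face, which must then have type $i$. Thus $B_i$ and $B_j$ are adjacent in $P_\eps$, that is, $Q$ is a subchain of $P_\eps$.

That actual tile is $h_0\widetilde B_i$, where $\Gamma_\eps h_0=s_i$ and $h_0\pi_Qh_0^{-1}\subset\Gamma_\eps$. Lemma \ref{central}, applied to $h\gamma$ and $h_0$, gives $h\in h_0\pi_Q$. Hence $\Gamma_\eps h=s_i$.
\end{proof}

\begin{lem}\label{delta}
Let $Q$ be a test chain with central block $B_i$, and let $g\in G$ satisfy $go\in\widetilde B_i$. For a frame $f$ over $W$, put $\chi_\eps(f)=1$ if $fg^{-1}$, computed in $\Gamma_\eps\backslash G$, is an occurrence of $Q$, and $\chi_\eps(f)=0$ otherwise. Then $\chi_0(f)\ne\chi_1(f)$ if and only if $f=s_ig$.
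\end{lem}

\begin{proof}
Note that $s_ig$ is the same frame over $B_i$ in both manifolds. The equality $\chi_\eps(f)=1$ says that there is a locally isometric map $\widetilde Q\to M_\eps$ which factors through a finite cover of $Q$ and sends the frame $g$ to $f$. If $f\ne s_ig$, its image lies in $W$ by Lemma \ref{locate}, so $\chi_{1-\eps}(f)=1$ too.

If $f=s_ig$, such a map exists when $Q$ is a subchain of $P_\eps$. Conversely, such a map extends $\widetilde B_i\to B_i$, so its image enters the interior of $U_\eps$, and $Q$ is a subchain of $P_\eps$ by Lemma \ref{locate}. This happens for exactly one $\eps$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{marker}]
An isometric embedding $P_\eps\to N=\Gamma\backslash X$ is determined by the image of the frame $s_1$, which lies in $S(\Gamma)$. So (ii) follows from Lemma \ref{finite}.

We prove (i). By Lemma \ref{finite} the commensurator $\Lambda_\eps$ of $\Gamma_\eps$ is a lattice. Suppose that $\Lambda_\eps\ne\Gamma_\eps$ for both $\eps$. Write $f\sim_\eps f'$ when two frames of $M_\eps$ have the same image in $\Lambda_\eps\backslash G$. This relation is preserved by the right action of $G$, and each class has $[\Lambda_\eps:\Gamma_\eps]\ge2$ elements.

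The frames in $S(\Gamma_\eps)$ lie over $W$, by Lemma \ref{overlap}. Both sets $S(\Gamma_0)$ and $S(\Gamma_1)$ contain $s_1$, so they are equal by Lemma \ref{delta} with $g=1$. This finite set $S$ is a union of $\sim_0$-classes and also of $\sim_1$-classes. Form the bipartite multigraph whose vertices are these classes and whose edges are the elements of $S$. Every vertex has degree at least $2$, so there is a cycle. In other words there are distinct frames over $W$ with
\begin{equation}\label{cycle}
f_1\sim_0f_2\sim_1f_3\sim_0\cdots\sim_0f_{2\ell}\sim_1f_1 .
\end{equation}

Choose a path $g_t$ in $G$, starting at $1$, such that $f_1g_t$ ends over $U_0$ in $M_0$. Stop at the first time when one of the frames $f_jg_t$ lies over $\partial W$. Until then all these frames move over $W$, so their motion is the same in $M_0$ and in $M_1$. They remain distinct and the relations \eqref{cycle} persist. We may therefore assume that some $f_j$ in \eqref{cycle} lies over $\partial W$.

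Then $f_j=s_ig$ for some $i\in\{1,2\}$ and some $g$ with $go\in\widetilde B_i$. Take a test chain with central block $B_i$ and the functions $\chi_\eps$ of Lemma \ref{delta}. Each $\chi_\eps$ takes equal values on $\sim_\eps$-equivalent frames, and $\chi_0=\chi_1$ at every frame of the cycle other than $f_j$. Going once round the cycle gives $\chi_0(f_j)=\chi_1(f_j)$, contradicting Lemma \ref{delta}.
\end{proof}

\section{Arithmetic blocks without symmetries}

We use two results on an arithmetic lattice $\Delta\subset\mathrm O^+(q',k)$, where $q'$ is a form in $n+1$ variables with signatures as in the introduction.
\begin{itemize}
\item Geometrically finite subgroups of $\Delta$ are separable, that is, they are intersections of subgroups of finite index \cite{BHW}.
\item If $\Pi\subset\Delta$ is the group of a standard hypersurface, its closure in the profinite completion $\widehat\Delta$ is isomorphic to $\widehat\Pi$ and is torsion-free \cite[\S6]{KRS}.
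\end{itemize}
Separability is used to position hypersurfaces in \cite{Agol,BT,KRS}, and we follow that method. The additional point is property (B).

\begin{prop}\label{blocks}
For every standard $\Sigma$ there are blocks $B_0,\dots,B_4$ satisfying {\rm(A)} and {\rm(B)}.
\end{prop}

\begin{proof}
\emph{The forms.} Choose distinct odd primes $\mathfrak p_0,\dots,\mathfrak p_4$ of $k$ at which $q$ is unimodular. If $n$ is even, require also that $(-1)^{n/2}\det q$ be a nonsquare modulo each $\mathfrak p_i$. This is possible because that number has different signs at two real places, so is not a square in $k$. Take $a_i\in\mathcal O_k$ totally positive, of valuation $1$ at $\mathfrak p_i$ and $0$ at the other $\mathfrak p_j$. Put $q_i=q\perp\langle a_i\rangle$.

If $n$ is odd, the determinant modulo squares is a similarity invariant, and it distinguishes the $q_i$. Let $n$ be even and work over $k_{\mathfrak p_i}$. For $j\ne i$ the form $q_j$ is unimodular of odd dimension, so has Witt index $n/2$. The form $q$ is a sum of hyperbolic planes and an anisotropic plane whose nonzero values have even valuation. So $q_i$ has Witt index $n/2-1$, and the forms are again pairwise nonsimilar.

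\emph{A torsion-free lattice.} Fix $i$, and let $H\subset X$ be the hyperplane corresponding to $q$, with sides $H^\pm$. We extend isometries of $H$ to $X$ so that they preserve the sides. The group $\Pi$ preserves an $\mathcal O_k$-lattice in $k^n$, so it lies in a uniform arithmetic lattice $\Delta_0\subset\mathrm O^+(q_i,k)$. The nontrivial torsion elements of $\Delta_0$ form finitely many conjugacy classes. Their classes in $\widehat\Delta_0$ are compact and miss the closure of $\Pi$, so they miss some open subgroup containing it. Hence $\Pi$ lies in a torsion-free subgroup $\Delta_1$ of finite index in $\Delta_0$.

\emph{A handle in general position.} Only finitely many lattices $\Pi_1,\dots,\Pi_s$ of $\Isom(H)$ properly contain $\Pi$. Indeed their index over $\Pi$ is bounded by the Kazhdan--Margulis theorem, so each normalises one of finitely many finite-index subgroups of $\Pi$, and these have discrete normalisers. Choose $h_j\in\Pi_j\setminus\Pi$ for each $j$.

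The groups $\Pi$ and $\Pi_j$ act properly discontinuously on $\overline X\setminus\partial H$. The points of the ideal hemisphere of $H^+$ with trivial stabiliser in all of them form a dense open set. Endpoints of axes of $\Delta_1$ are dense in $\partial X\times\partial X$. So there is a loxodromic $g\in\Delta_1$ whose attracting point is in this set and whose repelling point is in the open hemisphere of $H^-$. Choose small closed half-spaces $D^\pm\subset H^\pm\setminus H$ around these two points, so that the $\Pi$-translates of $D^+$ and $D^-$ are pairwise disjoint and miss every $h_jD^+$. A high power $t$ of $g$ maps $X\setminus D^-$ into $D^+$. Shrink $D^+$ to the closure of $t(X\setminus D^-)$.

Let $Y$ be the complement in $X$ of the interiors of the $\Pi$-translates of $D^\pm$. By the Klein combination theorem, $\Theta=\langle\Pi,t\rangle$ is the free product $\Pi*\langle t\rangle$ and is geometrically finite, and the sets $\theta Y$, $\theta\in\Theta/\Pi$, tessellate $X$. Each $\theta H$ lies in the interior of $\theta Y$. This has three consequences.
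\begin{itemize}
\item The hyperplanes $\theta H$, $\theta\in\Theta/\Pi$, are pairwise disjoint.
\item None of them meets $h_jtH$, since $h_jtH\subset h_jD^+\subset Y\setminus H$.
\item There is a path $c$ in $Y\cup tY$ which leaves $H$ on the side $H^+$, reaches $tH$ from the side $tH^-$, and otherwise misses $\Theta H$.
\end{itemize}

\emph{The block.} Let $Z$ be a compact set containing $c$, a fundamental domain for $\Pi$ in $H$, and a point of each $h_jtH$. The elements $\gamma\in\Delta_1$ with $\gamma H\cap Z\ne\emptyset$ form finitely many cosets $\gamma\Pi$. By separability there is a finite-index subgroup $\Delta_2\subset\Delta_1$ containing $\Theta$ such that all those lying in $\Delta_2$ belong to $\Theta$. Then $\Sigma$ embeds in $\Delta_2\backslash X$ and is two-sided, and the image of $c$ shows that it does not separate. Cutting along it gives a block $B_i$ satisfying (A). We take $\widetilde B_i$ to be the lift containing $c$, and $\partial^+B_i$ to be the image of $H$. Both $H$ and $tH$ are faces of $\widetilde B_i$, but no $h_jtH$ is, since $h_jtH\notin\Delta_2H$.

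The group $\pi_{B_i}$ is transitive on the faces above $\partial^+B_i$. To prove (B) it is therefore enough to show that the group $\Pi'$ of isometries preserving $\widetilde B_i$ and $H$ is $\Pi$. It contains $\Pi$ and acts faithfully on $H$. It preserves the set of feet of the shortest perpendiculars from $H$ to the other faces. This set is discrete, nonempty and $\Pi$-invariant, so it lies in no proper subspace of $H$, and $\Pi'$ is discrete. Finally $\Pi'\ne\Pi_j$, because $h_j$ does not send the face $tH$ to a face. Hence $\Pi'=\Pi$.
\end{proof}

If $\Sigma$ is orientable one may take $\Delta_1$ to preserve orientation. Then $M[P_\eps]$ is orientable whenever $M$ is, so Theorem \ref{main} also holds for orientable manifolds.

\section{Counting lattices with torsion}

In this section $n\ge4$, $\Gamma\subset G$ is any lattice of covolume at most $v$, and $c,C$ denote varying positive constants depending only on $n$. As in \cite{BGLM} we encode $\Gamma$ by a net with $O(v)$ points and apply Mostow rigidity. However, our net also covers the thin parts, cusps excepted, and we record isometries to polynomial precision instead of writing a presentation.

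\subsection{Lemmas on the thin part}

Give $\mathfrak g=\mathfrak{so}(n,1)$ the Frobenius norm, which is invariant under the stabiliser of $o$, and put $|\xi|_{go}=|\Ad(g^{-1})\xi|$. An oriented geodesic $(x_t)$ determines a grading $\mathfrak g=\mathfrak g^+\oplus\mathfrak g^0\oplus\mathfrak g^-$, orthogonal at each $x_t$, with
\begin{equation}\label{weights}
|\xi|_{x_t}^2=e^{2t}|\xi^+|_{x_0}^2+|\xi^0|_{x_0}^2+e^{-2t}|\xi^-|_{x_0}^2 .
\end{equation}
In particular $|\xi|_y\le e^{d(x,y)}|\xi|_x$. For an ideal point $\zeta$ let $\mathfrak n_\zeta\cong\mathbb R^{n-1}$ be the algebra of translations of $\partial X\setminus\{\zeta\}$. The spaces $\mathfrak g^\pm$ are the $\mathfrak n_\zeta$ of the two endpoints. Nonzero elements of distinct $\mathfrak n_\zeta$ never commute, since a parabolic has only one ideal fixed point.

Let $\mathcal L=\{\xi\in\mathfrak g:\exp\xi\in\Gamma\}$. By the Zassenhaus lemma \cite[Theorem 8.16]{Rag}, the elements of a discrete group in a fixed neighbourhood of $1$ lie in a connected nilpotent subgroup. Such subgroups of $G$ are abelian. So there is a small $\mu=\mu(n)>0$ such that, for every $x$, the $\xi\in\mathcal L$ with $|\xi|_x\le2\mu$ commute with each other. Their integer combinations then belong to $\mathcal L$. Put
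\[
\eta(x)=\min\bigl(\{\mu\}\cup\{|\xi|_x:0\ne\xi\in\mathcal L\}\bigr).
\]
Let $X_0$ be the set of $x$ for which $\{\xi\in\mathcal L:|\xi|_x<\mu\}$ spans a space of dimension at most $n-2$.

\begin{lem}\label{cusps}
The set $X\setminus X_0$ is a union of open horoballs at mutual distance at least $\log2$. For $x\in X_0$, $y\in X$ and $D>0$,
\begin{equation}\label{count}
|\{\gamma\in\Gamma:d(y,\gamma x)\le D\}|\le C_D\,\eta(x)^{2-n},
\end{equation}
where $C_D$ depends only on $n$ and $D$.
\end{lem}

\begin{proof}
An abelian subalgebra of $\mathfrak g$ fixes a point of $\overline X$. If it fixes a point of $X$, its dimension is at most $\lfloor n/2\rfloor$. Otherwise it consists of infinitesimal similarities of $\mathbb R^{n-1}$. If one of these has nonzero dilation part, they have a common fixed point and the dimension is at most $1+\lfloor(n-1)/2\rfloor$. If not, and the rotation parts span a space of dimension $d$, then the pure translations span at most $n-1-2d$ dimensions, and the total is at most $n-1-d$. As $n\ge4$, the dimension is at most $n-2$ unless the subalgebra is some $\mathfrak n_\zeta$.

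Hence $x\notin X_0$ exactly when some $\mathfrak n_\zeta$ is spanned by elements of $\mathcal L$ with $|\xi|_x<\mu$. For fixed $\zeta$ this defines an open horoball or the empty set, by \eqref{weights}. Two such horoballs at distance less than $\log2$ would give commuting algebras $\mathfrak n_\zeta\ne\mathfrak n_{\zeta'}$.

For $x\in X_0$ the elements of $\mathcal L$ with $|\xi|_x<\mu$ are $\eta(x)$-separated and lie in a space of dimension $n-2$. So there are at most $(3\mu/\eta(x))^{n-2}$ of them. The set $\{g\in G:d(y,gx)\le D\}$ is covered by a number, bounded in terms of $n$ and $D$, of sets $V$ with $V^{-1}V\subset\exp\{|\xi|_x<\mu\}$. This gives \eqref{count}.
\end{proof}

The next proposition is the main step. Its second part extends to orbifolds the polynomial lower bound on the injectivity radius of closed manifolds due to Reznikov \cite{Rez}.

\begin{prop}\label{net}
Let $A\subset X_0$ satisfy $d(\Gamma x,\Gamma x')\ge1/10$ for all distinct $x,x'\in A$. Then $|A|\le Cv$. Moreover $\eta\ge c/v$ on $X_0$.
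\end{prop}

\begin{proof}
For an integer $R\ge0$ let $A_R$ be the set of $x\in A$ with $e^{-R-1}\mu<\eta(x)\le e^{-R}\mu$. We show that
\begin{equation}\label{level}
|A_R|\le Cve^{-R}.
\end{equation}
Summing over $R$ gives the first claim, and taking for $A$ a single point gives the second.

For a unit tangent vector $u$ at $x$, let $\xi_u^+$ be the component of $\xi$ in $\mathfrak g^+$ for the geodesic directed by $u$. The mean of $|\xi_u^+|_x^2$ over $u$ is a quadratic form in $\xi$. It is positive definite: if it vanishes at $\xi$, then $\xi$ commutes with all transvections through $x$, so $\xi=0$. Since also $|\xi_u^+|_x\le|\xi|_x$, there is $\kappa=\kappa(n)>0$ such that $|\xi_u^+|_x\ge\kappa|\xi|_x$ for a proportion at least $\kappa^2$ of the directions $u$.

Let $R\ge1$. For $x\in A_R$ choose $\xi\in\mathcal L$ with $|\xi|_x=\eta(x)$, and define the \emph{shadow}
\[
\Omega_x=\{\exp_x(tu):R-1\le t\le R,\ |\xi_u^+|_x\ge\kappa|\xi|_x\}.
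\]
Then $\vol\Omega_x\ge ce^{(n-1)R}$, and $|\xi|_y\le\mu$ for $y\in\Omega_x$. Define the shadow of $\gamma x$ to be $\gamma\Omega_x$, with vector $\Ad(\gamma)\xi$.

We claim that if the shadows of $x,x'\in\Gamma A_R$ share a point $y$, then $D=d(x,x')$ is at most a constant $D_0(n)$. The corresponding vectors $\xi,\xi'$ commute, as both have norm at most $\mu$ at $y$. Rescale them so that $|\xi|_x=|\xi'|_{x'}=1$. Put $a=d(x,y)$ and $b=d(x',y)$, so that $|a-b|\le1$. For $D>1$ the angle $\theta$ at $x$ between $y$ and $x'$ satisfies
\[
\sin^2\frac\theta2=\frac{\sinh\frac{D+b-a}2\,\sinh\frac{a+b-D}2}{\sinh D\,\sinh a}\le e^{1-D},
\]
and the same bound holds at $x'$.

Use the grading given by the geodesic from $x$ to $x'$. If $D$ is large, the angle bound and uniform continuity give $|\xi^+|_x\ge\kappa/2$ and $|\xi'^-|_{x'}\ge\kappa/2$. By \eqref{weights} we have $|\xi'^-|_x\ge e^D\kappa/2$, while $\xi^0,\xi^-,\xi'^0,\xi'^+$ have norm at most $1$ at $x$. The $\mathfrak g^0$-component of $[\xi,\xi']=0$ reads
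\[
[\xi^+,\xi'^-]=-[\xi^0,\xi'^0]-[\xi^-,\xi'^+].
\]
The right side has norm at most $C$ at $x$. Nonzero elements of $\mathfrak g^+$ and $\mathfrak g^-$ never commute, so by compactness the left side has norm at least $ce^D$. This proves the claim.

For $R=0$ take $\Omega_x$ to be the unit ball about $x$; the volume bound and the claim are then clear.

A ball of radius $D_0$ meets a bounded number of the orbits $\Gamma x$, $x\in A$, since these are $1/10$-separated. With the claim and \eqref{count}, this shows that a point of $X$ lies in $\gamma\Omega_x$ for at most $Ce^{(n-2)R}$ pairs $(\gamma,x)\in\Gamma\times A_R$. Integrating over a fundamental domain gives
\[
c\,e^{(n-1)R}|A_R|\le\sum_{x\in A_R}\vol\Omega_x\le Ce^{(n-2)R}v,
\]
which is \eqref{level}.
\end{proof}

Let $\varpi:X\to X_0$ be the equivariant retraction which pushes each horoball onto its boundary along the geodesics issuing from its centre. A finite subgroup of $\Gamma$ fixes some $x$, hence $\varpi(x)$. By \eqref{count} and Proposition \ref{net} its order is at most $Cv^{n-2}$, as announced.

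Choose a maximal set $A=\{p_1,\dots,p_m\}$ as in Proposition \ref{net}. Then $m\le Cv$, and every point of $X_0$ is within $1/10$ of $\Gamma A$. Write $p_i=g_io$. Let $\mathcal R_a$ be the following $2$-complex. Its vertices are the pairs $(h,i)$ with $h\in\Gamma g_i$, and $(h,i)$ is said to be located at $ho$. Two or three vertices span a simplex when their locations are pairwise within distance $a$.

\begin{lem}\label{rips}
For $1/2\le a\le1$ the complex $\mathcal R_a$ is connected and simply connected.
\end{lem}

\begin{proof}
Connectedness follows from that of $X_0=\varpi(X)$. Given a closed edge path, join the successive locations by geodesic segments, fill the resulting loop by a disc in $X$, and apply $\varpi$. Triangulate the disc so that the images of the triangles have diameter at most $1/10$, with the endpoints and midpoints of the segments among the vertices. Assign to each vertex a vertex of $\mathcal R_a$ located within $1/10$ of its image, keeping the original ones. As $3/10\le a$, this defines a simplicial map from the disc to $\mathcal R_a$.

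It remains to compare its boundary with the given path. A segment of length at most $a$ with endpoints in $X_0$ enters a horoball to depth at most $\log\cosh(a/2)\le a/8$. The vertices assigned along either half of it are thus within $a/2+a/8+1/10\le a$ of the corresponding endpoint. Coning each half to its endpoint gives the required homotopy.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of the upper bound in Theorem \ref{upper}]
Let $v$ be large, and measure distances in $G$ as distances between matrices. Put $\Gamma_{ij}=g_i^{-1}\Gamma g_j$ and $E_a=\{g\in G:d(o,go)\le a\}$. If $s,s'\in\Gamma_{ij}$ then $s^{-1}s'\in\Gamma_{jj}$. Since $\eta(p_j)\ge c/v$, it follows that
\begin{equation}\label{sep}
\text{distinct elements of }\Gamma_{ij}\cap E_3\text{ are at distance at least }c/v .
\end{equation}

\emph{The record of a lattice.} Let $Z_j$ be the additive group generated by the vectors $\Ad(g_j^{-1})\xi$ with $\xi\in\mathcal L$ and $|\xi|_{p_j}<\mu$. It lies in an abelian subalgebra, $\exp Z_j\subset\Gamma_{jj}$, and its nonzero vectors have norm at least $c/v$. A Minkowski-reduced basis $(b_{jl})_l$ of $Z_j$ has at most $n-2$ elements and satisfies
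\[
|b_{jl}|\le C,\qquad \sum_l|n_l|\,|b_{jl}|\le C\Bigl|\sum_ln_lb_{jl}\Bigr|\quad\text{for all }n_l\in\mathbb Z .
\]
Cover $E_1$ by a bounded number of sets $V\subset E_1$ with $V^{-1}V\subset\exp\{|\xi|<\mu\}$. Choose an element of $\Gamma_{ij}$ in each $V$ that contains one, and let $T_{ij}$ be the set of chosen elements. Every $s\in\Gamma_{ij}\cap E_1$ can then be written
\begin{equation}\label{word}
s=t\exp\Bigl(\sum_ln_lb_{jl}\Bigr),\qquad t\in T_{ij},\quad|n_l|\le Cv,
\end{equation}
where the sum has norm less than $\mu$. For each $i$, only boundedly many $T_{ij}$ are nonempty, because the orbits $\Gamma p_j$ are $1/10$-separated.

The \emph{record} of $\Gamma$ consists of $m$ and the list of all $b_{jl}$ and all elements of the $T_{ij}$, with their indices, and with matrix entries rounded to multiples of $v^{-3}$. It has at most $Cv$ items, each with at most $v^C$ possible values. So there are at most $v^{Cv}$ records. By Mostow--Prasad rigidity it suffices to show that two lattices $\Gamma,\Gamma'$ with the same record are isomorphic.

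\emph{The record determines the group.} Use primes for the data of $\Gamma'$. Replacing $t$ and $b_{jl}$ in \eqref{word} by their counterparts gives an element $\phi_{ij}(s)\in\Gamma'_{ij}$ within $Cv^{-2}$ of $s$. By \eqref{sep} for $\Gamma'$, it is the only element of $\Gamma'_{ij}$ within $c/(2v)$ of $s$. Consequently $\phi_{ii}(1)=1$ and
\begin{equation}\label{cocycle}
\phi_{ij}(s_1)\phi_{jl}(s_2)=\phi_{il}(s_1s_2)\qquad\text{whenever }s_1,s_2,s_1s_2\in E_1 .
\end{equation}

We define a map $F$ from the vertices of $\mathcal R_1$ to those of $\mathcal R'_1$. Set $F(g_1,1)=(g_1',1)$ and propagate along edges by the rule
\[
F(h,i)=(h',i),\quad s\in\Gamma_{ij}\cap E_1\quad\Longrightarrow\quad F(hs,j)=(h'\phi_{ij}(s),j).
\]
This is well defined by \eqref{cocycle} and Lemma \ref{rips}. For $\gamma\in\Gamma$ the map $F\circ\gamma$ obeys the same rule, so it equals $\varphi(\gamma)\circ F$ for a unique $\varphi(\gamma)\in\Gamma'$. This defines a homomorphism $\varphi:\Gamma\to\Gamma'$.

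Exchanging the two lattices gives $\phi'_{ij}$, $F'$ and $\varphi'$. If $s\in\Gamma_{ij}\cap E_{1/2}$, then $\phi_{ij}(s)\in E_1$, and $\phi'_{ij}(\phi_{ij}(s))=s$ by \eqref{sep}. Since $\mathcal R_{1/2}$ is connected, $F'\circ F$ is the identity. By symmetry so is $F\circ F'$. Hence $\varphi$ and $\varphi'$ are mutually inverse isomorphisms.
\end{proof}

\end{document}
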